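\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\smallskip\noindent\underline{\emph{Step #1}}: }
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Gr}{Gr}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\large\bf The direct problem for the Kadomtsev-Petviashvili II equation\\ with large ray potentials}
\vskip 10pt
Claude. Autonomous unpublished manuscript
\end{center}

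\begin{abstract}
We study the direct scattering problem of the Kadomtsev-Petviashvili II equation for real potentials of any size which do not decay along finitely many rays. For arbitrary, unrelated ray profiles, the eigenfunction is shown to exist uniquely once its boundary condition is corrected by a complex power, and to satisfy a $\overline\partial$-equation. For every real $L^1\cap L^\infty$ perturbation of every totally nonnegative multi line soliton, we justify the Cauchy integral equation and prove that the scattering data determine the potential.
\end{abstract}

\section{Introduction}

The Cauchy problem for the Kadomtsev-Petviashvili II (KPII) equation
\[
(4u_t+u_{xxx}-6uu_x)_x+3u_{yy}=0
\]
is globally well posed for decaying data \cite{Bo93} and around a line soliton \cite{MST11}, and the line soliton is stable up to modulation \cite{M15}. The {\bf inverse scattering theory (IST)} of the equation is the spectral theory of the heat operator in its {\bf Lax pair},
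\begin{equation}\label{E:L}
L\Psi\equiv(\partial_y-\partial_x^2+u)\Psi=0 .
\end{equation}
For small decaying $u$ it was developed in \cite{ABF83}, \cite{W87}. Grinevich \cite{G97} removed the smallness condition for real exponentially decaying $u$, and Chen \cite{C26} has recently treated large data with much weaker localization. Both works leave room for exceptional spectral points, at which the integral equation of the eigenfunction is not uniquely solvable.

Boiti, Pempinelli, Pogrebkov and Prinari asked for an extension to potentials with nonzero limits along finitely many rays \cite{Pr00}, \cite{BPPP01}. After the formal theories of \cite{BPPP02}, \cite{VA04}, Wu \cite{Wu18} constructed the eigenfunction and justified a Cauchy integral equation for $u=-2\kappa^2\mathrm{sech}^2\kappa x+v$ when
\begin{equation}\label{E:Wu}
(1+|x|+|y|)^2\partial_y^j\partial_x^kv\in L^1\cap L^\infty\quad(0\le j,k\le4),\qquad \|v\|_{L^1\cap L^\infty}\ll1 .
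\end{equation}
Building on \cite{BPP12}, \cite{BPP14}, Wu extended the direct problem to multi line solitons \cite{Wu21} and solved the inverse problem; see the survey \cite{Wu24}. These are the strongest rigorous results for such backgrounds known to us. They require an exact, totally positive soliton, and a perturbation which is small, differentiable, and decays with a weight.

This paper proves the following, with no restriction on the size of the potential.
\begin{itemize}
\item Let $u$ consist of finitely many rays with arbitrary Schwartz profiles and a remainder in $L^p\cap L^\infty$, $p<2$. Then the eigenfunction exists, is unique and has no zeros (Theorem \ref{T:1}). It grows or decays like an explicit complex power of $x+2\lambda y$. This correction is necessary, and $p=2$ cannot be allowed. If the remainder is $O(|(x,y)|^{-2-\delta})$, the eigenfunction satisfies a $\overline\partial$-equation (Theorem \ref{T:2}).
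\item Let $u$ be a totally nonnegative multi line soliton plus any real
\[
v\in L^1\cap L^\infty .
\]
Then there is no exceptional point (Theorem \ref{T:3}), and the discrete scattering data are again totally nonnegative (Theorem \ref{T:4}). The Cauchy integral equation holds and has only one solution in the eigenfunction space, so the scattering transform is injective (Theorem \ref{T:5}).
\end{itemize}
For a general ray potential we do not analyse the eigenfunction on the real axis, or on the finitely many vertical lines excluded below. So we claim the Cauchy integral equation only in the second case. The time evolution, and the rates of convergence at the singularities which \cite{Wu18} derives from the weights in \eqref{E:Wu}, are not discussed.

Our approach takes the phase of an approximate eigenfunction as a coordinate. The resulting operator can be inverted by Bojarski's method for the Beltrami equation \cite{Bj57}, up to a compact error. Sturm's theorem on zeros of parabolic equations \cite{A88} then takes the place of smallness.

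The paper is arranged as follows. Section \ref{S:2} constructs the eigenfunctions of ray potentials and Section \ref{S:3} derives their $\overline\partial$-equation. Section \ref{S:4} treats perturbed multi line solitons.

\section{The forward problem I: eigenfunctions of ray potentials}\label{S:2}

We write
\[
X=(x,y),\quad \jb X=1+|X|,\quad \lambda=a+ib,\quad e_\lambda(X)=e^{\lambda x+\lambda^2y},\quad z=x+2\lambda y .
\]
The spectral parameter of \cite{Wu18} is $i\lambda$. A \emph{solution} is a locally bounded distributional solution of \eqref{E:L}. Since $u$ is always bounded, a solution and its $x$-derivative are continuous.

\begin{definition}
A {\bf ray potential} is a function
\begin{equation}\label{E:ray}
u=\sum_{j}1_{\{\sigma_jy>0\}}\,q_j(\xi_j)+v,\qquad \xi_j=x+2\mu_jy .
\end{equation}
Here the sum is finite, the pairs $(\mu_j,\sigma_j)\in\RR\times\{\pm1\}$ are distinct, the $q_j$ are real Schwartz functions, and $v\in L^{p_0}\cap L^\infty$ is real, $1\le p_0<2$. Set
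\[
\Omega=\{\lambda:\ b\neq0,\ a\ne\mu_j\text{ for all }j\}.
\]
\end{definition}

Complex conjugation exchanges $\lambda$ and $\bar\lambda$, so we take $b>0$ in the proofs.

\begin{lemma}\label{L:1d}
For $\lambda\in\Omega$ and $k=\lambda-\mu_j$, the equation $f''+2kf'=q_jf$ has a unique bounded solution $f_j$ with $f_j(+\infty)=1$. It is holomorphic in $\lambda$, $1/f_j$ is bounded, and $f_j'$ is a Schwartz function. If $b>0$, then $\inf_\xi\,(b+\im f_j'/f_j)>0$.
\end{lemma}

\begin{proof}
The function $F=e^{k\xi}f$ is a multiple of the Jost solution of $F''=(q_j+k^2)F$ which decays at $-\sgn(\re k)\infty$. The Volterra equation gives holomorphy and the decay of $f'$. The limit of $f$ at the other end is nonzero, because the nonreal number $-k^2$ is not an eigenvalue. Integrating $(\im\bar FF')'=2b\re k\,|F|^2$ from the decaying end gives $\im\bar FF'>0$. Hence $f\ne0$ and $b+\im f'/f>0$. The last function tends to $b$ at both ends.
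\end{proof}

Using the principal branch of the power, define for $y\ne0$
\begin{equation}\label{E:chi}
\ell_j=\int_\RR\frac{f_j'}{f_j}\,d\xi,\qquad
\alpha(\lambda)=\frac{\sgn b}{2\pi i}\sum_j\sigma_j\ell_j,\qquad
\chi(X,\lambda)=z^{\alpha(\lambda)}\prod_{j:\ \sigma_jy>0}f_j(\xi_j).
\end{equation}
Note that $|\chi|$ is comparable to $|X|^{\re\alpha}$.

\begin{theorem}\label{T:1}
For every ray potential and every $\lambda\in\Omega$ there is exactly one solution $\Psi=e_\lambda m$ such that
\begin{equation}\label{E:bdry}
\lim_{|X|\to\infty}m(X,\lambda)/\chi(X,\lambda)=1 .
\end{equation}
It satisfies $b\im(\overline\Psi\Psi_x)>0$ on the whole plane.
\end{theorem}

The proof needs an approximate solution, a Fredholm theory, and a zero counting lemma. The weight $\omega=\jb X^{-1}+\sum_j\jb{\xi_j}^{-2}$ is bounded and satisfies
\begin{equation}\label{E:morrey}
\int_{B}\omega\le Cr\qquad\text{for every disc $B$ of radius $r$.}
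\end{equation}

\begin{lemma}\label{L:approx}
Let $\mathcal U\subset\Omega\cap\{b>0\}$ be a closed disc. There is $\Psi_0=e^\phi$, smooth in $X\in\RR^2$ and holomorphic in $\lambda$, with the following properties uniformly on $\mathcal U$.
\begin{itemize}
\item[(a)] The $X$-derivatives of $\phi$ of positive order are bounded. The function $\rho=\im\phi_x$ satisfies $\rho\ge c>0$ and $|\rho-b|\le C\omega$.
\item[(b)] $\Psi_0/(e_\lambda\chi)\to1$ and $\partial_\lambda\phi=z+O(\log|X|)$ as $|X|\to\infty$.
\item[(c)] $V=L\Psi_0/\Psi_0$ satisfies $|V-v|\le C\omega\jb X^{-7/4}$.
\end{itemize}
\end{lemma}

\begin{proof}
\step{1 (Two half planes)} Consider the region $\pm y\ge-1$, $|X|$ large, and continue $\log z$ to it from $\pm y>0$. Put $F=\prod_{\sigma_j=\pm1}f_j(\xi_j)$, $\mathsf h=z^\alpha$, $\chi^\pm=F\mathsf h$, and
\[
\mathcal L=\partial_y-\partial_x^2-2\lambda\partial_x+u-v .
\]
Let a dot denote $\partial_\lambda$, and let $\simeq$ denote equality up to rapidly decreasing terms. The products $f_j'f_l'$, $j\neq l$, $\sigma_j=\sigma_l$, decrease rapidly in the plane. Therefore
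\[
\mathcal LF\simeq0,\qquad \mathcal L\dot F\simeq2F_x,\qquad \mathcal L(yF)\simeq F .
\]
With $\mathsf h_1=\alpha\dot\alpha z^{\alpha-1}\log z$, set
\begin{equation}\label{E:chi1}
\chi_1^\pm=F\mathsf h+\dot F\mathsf h'+yF\mathsf h''+F\mathsf h_1
=\chi^\pm+\frac\alpha z\dot\chi^\pm-\frac{\alpha(\alpha+1)y}{z^2}\chi^\pm .
\end{equation}
Then $\chi_1^\pm/\chi^\pm=1+O(|X|^{-1}\log|X|)$. For holomorphic $K(z)$ one has $\mathcal L(UK)=K\mathcal LU-2U_xK'-UK''$. Hence
\[
\mathcal L\chi_1^\pm\simeq-2\dot F_x\mathsf h''-\dot F\mathsf h'''-2yF_x\mathsf h'''-yF\mathsf h''''-2F_x\mathsf h_1'-F\mathsf h_1'' .
\]
This is $O(\omega|X|^{-2}\log|X|)\,|\chi^\pm|$, since $|F_x|+|\dot F_x|+|X|^{-1}\le C\omega$.

\step{2 (Gluing)} Choose $\log f_j$ to vanish at $+\infty$. In the strip $|y|\le1$, the difference $\log\chi^+-\log\chi^-$ is $\simeq0$ as $x\to+\infty$. As $x\to-\infty$ it is $\simeq2\pi i\alpha-\sum\sigma_j\ell_j=0$. The same holds for its derivatives in $X$ and $\lambda$. By \eqref{E:chi1}, a partition of unity in $y$ glues $\log\chi_1^\pm$ to one function $\phi_1=O(\log|X|)$, with a rapidly decreasing error.

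For large $|X|$, all but at most one of the factors of $F$ have a small logarithmic derivative. So $b+\im\partial_x\phi_1\ge c>0$ there, by Lemma \ref{L:1d}. Let $0\le\eta\le1$ be smooth, equal to $0$ near the origin and to $1$ near infinity. Put $\phi=\lambda x+\lambda^2y+\eta(X/R)\phi_1$. Then $\rho$ is a convex combination of $b$ and $b+\im\partial_x\phi_1$, up to $O(R^{-1}\log R)$. For large $R$, (a)--(c) follow.
\end{proof}

The free Green function is, for $b\ge0$,
\[
g_b^0(x,y)=\frac1{2\pi}\int_\RR\mathsf w_b(t,y)e^{itx}dt,\qquad
\mathsf w_b=(1_{y>0}-1_{|t|<b})e^{(b^2-t^2)y}.
\]
We recall its known estimates (cf.\ \cite{C26}). As a function of $t$, $\mathsf w_b$ is even, is bounded by $1$, and has total variation at most $4$. Since $|t^2-b^2|\ge\max\{(|t|-b)^2,\,b||t|-b|\}$, its $L^1$ norm is at most $C\min\{|y|^{-1/2},|by|^{-1}\}$. Thus
\begin{equation}\label{E:g0}
|g_b^0|\le\frac C{|x|+|y|^{1/2}+b|y|},\qquad \int_\RR|g_b^0|^2dx\le C|y|^{-1/2}.
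\end{equation}
The Fourier transform of $g_1^0$ is $(i\eta+t^2-1)^{-1}$. Near $(t,\eta)=(\pm1,0)$ it differs from $(i\eta\pm2(t\mp1))^{-1}$ by a function whose $n$-th derivatives are $O(\mathrm{dist}^{-n})$. Away from these points its high derivatives are integrable. Hence
\begin{equation}\label{E:g0far}
g_1^0(x,y)=\frac1\pi\re\frac{ie^{ix}}{x+2iy}+O(|X|^{-2}),\qquad|X|\ge1 .
\end{equation}

The rest of the existence proof uses only the following hypothesis.
\begin{itemize}
\item[(H)] The potential $u$ is real and bounded. The function $\Psi_0=e^\phi$ is smooth, the derivatives of $\phi$ of positive order are bounded, and $\rho=\im\phi_x\ge c>0$. Moreover $V=L\Psi_0/\Psi_0\in L^{p_0}$, $p_0<2$, and $\im V\to0$ at infinity.
\end{itemize}
Let $\theta=\im\phi$. The map $(x,y)\mapsto(\theta,y)$ is a bi-Lipschitz diffeomorphism of the plane. In the new coordinates $|\Psi_0|^{-1}L|\Psi_0|=\partial_y-\rho^2\partial_\theta^2+B_1\partial_\theta+B_0$ with \emph{real} $B_0,B_1$. Applying this to $e^{i\theta}$ gives $\rho^2+iB_1+B_0=V$. Therefore
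\begin{equation}\label{E:P}
|\Psi_0|^{-1}L|\Psi_0|=P+\mathcal V,\qquad
P=\partial_y-\rho^2D,\quad D=\partial_\theta^2+1,\quad \mathcal V=\re V+(\im V)\partial_\theta .
\end{equation}
The interior estimate for the heat equation gives
\begin{equation}\label{E:int}
|h_\theta|\le C\sup\big(|h|+|(P+\mathcal V)h|\big),
\end{equation}
where the supremum is over the unit disc about the point considered.

\begin{lemma}\label{L:fred}
Assume (H). For $p<2$ close to $2$ let $\mathcal X=\{h\in C_0(\RR^2):h_y,\,Dh\in L^p\}$, with its natural norm.
\begin{itemize}
\item[(a)] $P:\mathcal X\to L^p$ is an isomorphism. For $q>2$ close to $2$ and $h\in\mathcal X$, $\|Dh\|_q\le C\|Ph\|_q$. The constant and the range of $q$ depend only on the bounds for $\rho$.
\item[(b)] $P+1_{|X|>R}\mathcal V$ is an isomorphism for large $R$, and $P+\mathcal V$ is Fredholm of index zero.
\end{itemize}
\end{lemma}

\begin{proof}
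For a constant $c>0$, the operator $P_c=\partial_y-c^2D$ has the fundamental solution $\Gamma_c(\theta,y)=g_1^0(\theta,c^2y)$. By \eqref{E:g0}, $\Gamma_c\in L^r$ for $2<r<3$. So convolution with $\Gamma_c$ maps $L^p$ to $C_0$ for $3/2<p<2$. The operator $Sf=c^2D(\Gamma_c*f)$ has the multiplier
\[
\frac{c^2(1-t^2)}{i\eta-c^2(1-t^2)},
\]
of modulus at most $1$. On each half plane $\pm t>0$ it satisfies the Marcinkiewicz conditions in the variables $(t\mp1,\eta)$. So $S$ is bounded on $L^r$, $1<r<\infty$, and $\limsup_{r\to2}\|S\|_{L^r\to L^r}\le1$ by the Riesz-Thorin theorem. If $h\in C_0$ and $P_ch=0$, then $\hat h$ is supported at $(\pm1,0)$, and $h=0$. Thus $P_c:\mathcal X\to L^p$ is an isomorphism.

Take $c=\sup\rho$. Then $PP_c^{-1}=I+(1-\rho^2/c^2)S$ and $\|1-\rho^2/c^2\|_\infty<1$. The Neumann series converges on $L^r$ for all $r$ near $2$, which proves (a).

Next, $h_\theta$ is the convolution in $\theta$ of $2h-Dh$ with $\frac12\partial_\theta e^{-|\theta|}$. So $h\mapsto h_\theta$ is bounded from $\mathcal X$ to $L^\infty+L^p$. Since $V\in L^p\cap L^\infty$ and $\im V\to0$, the norm of $1_{|X|>R}\mathcal V:\mathcal X\to L^p$ tends to zero as $R\to\infty$. The operator $1_{|X|\le R}\mathcal V$ is compact by the parabolic Rellich theorem. This proves (b).
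\end{proof}

A \emph{multiple zero} of $\psi$ is a point where $\psi=\psi_x=0$. We use two results of Angenent \cite{A88} on real solutions of \eqref{E:L} with bounded $u$.
\begin{itemize}
\item[(A1)] A nonzero solution on $\RR^2$ with $|\psi|\le Ce^{C|X|}$ has isolated zeros on every horizontal line.
\item[(A2)] Suppose a solution on a closed rectangle has no zero on the vertical sides. Above the bottom side, the number $\nu(y)$ of zeros at height $y$ is finite and nonincreasing. If there is a multiple zero at a height strictly between $y_1<y_2$, then $\nu(y_1)>\nu(y_2)$.
\end{itemize}
In particular, the multiple zeros of a solution as in (A1) form a locally finite set.

\begin{lemma}\label{L:sturm}
Let $\mathcal R=\{|\theta+\theta_0|\le n\pi,\ |y|\le n\pi\}$, $n\in\mathbb N$. Let $\psi=|\Psi_0|(\cos(\theta+\theta_0)+h)$ be real, with $\psi,\psi_x$ continuous. Suppose that $|h|+|h_\theta|<1/2$ on $\partial\mathcal R$, and that $L\psi=0$ near each multiple zero of $\psi$ in $\mathcal R$. Then $\psi$ has no multiple zero in $\mathcal R$.
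\end{lemma}

\begin{proof}
There is no zero on the lateral sides. There are exactly $2n$ zeros, all simple, on the top side and on the bottom side. Fix an intermediate height $y_0$. The multiple zeros at this height form a compact set. Cover it by finitely many disjoint closed segments, near which $L\psi=0$ and at whose ends $\psi\ne0$. Apply (A2) to thin rectangles around them. The other zeros are simple, so their number is locally constant. Hence the total number of zeros is nonincreasing in $y$, and drops across every multiple zero. It starts and ends at $2n$, so it never drops.
\end{proof}

\begin{proposition}\label{P:main}
Assume (H). A solution which is $o(|\Psi_0|)$ at infinity vanishes identically. There is a solution $\Psi=|\Psi_0|(e^{i\theta}+h)$ with $h\in\mathcal X$, and $\im(\overline\Psi\Psi_x)>0$ everywhere.
\end{proposition}

\begin{proof}
\step{1 (An exterior solution)} By Lemma \ref{L:fred}, solve $(P+1_{|X|>R}\mathcal V)h^e=-1_{|X|>R}Ve^{i\theta}$. Then $\Psi^e=|\Psi_0|(e^{i\theta}+h^e)$ is a solution for $|X|>R$. By \eqref{E:int}, $h^e$ and $h^e_\theta$ tend to $0$ at infinity.

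\step{2 (Uniqueness)} Let $\psi=o(|\Psi_0|)$ be a nonzero solution, which we may take real. Choose a closed annulus around $\{|X|\le R\}$ containing no multiple zero of $\psi$. Let $\eta$ be a smooth function which passes from $0$ inside the annulus to $1$ outside it.

By (A1) there are arbitrarily distant points $X_0$ with $\psi(X_0)\ne0$. For such a point there is a unique $c\in\CC\setminus\{0\}$ for which $\re(c\Psi^e)-\psi$ has a multiple zero at $X_0$. By \eqref{E:int}, $c\to0$ as $|X_0|\to\infty$. So we can fix $X_0$ such that
\[
\tilde\psi=\eta\re(c\Psi^e)-\psi
\]
has no multiple zero in the annulus. Off the annulus, $\tilde\psi$ is a solution. For large $n$, Lemma \ref{L:sturm} applies to $\tilde\psi/|c|$ with $\theta_0=\arg c$. This contradicts the multiple zero at $X_0$.

\step{3 (Existence)} By Step 2 and Lemma \ref{L:fred}, $P+\mathcal V$ is invertible. Solving $(P+\mathcal V)h=-Ve^{i\theta}$ gives $\Psi$. Since $h\to0$, we also have $h_\theta\to0$: the bounded right side makes $h_\theta$ uniformly continuous, by interior estimates. By Lemma \ref{L:sturm}, none of the functions $\re(e^{i\theta_0}\Psi)$ has a multiple zero. So $\im(\overline\Psi\Psi_x)$ never vanishes. It is positive near infinity, hence everywhere.
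\end{proof}

In Step 1, when $V$ does not tend to zero, the decay of $h^e_\theta$ is obtained as in Step 3 from the H\"older form of the interior estimate \eqref{E:int}.

\begin{proof}[Proof of Theorem \ref{T:1}]
By Lemma \ref{L:approx}, (H) holds, and \eqref{E:bdry} means $\Psi/\Psi_0\to1$. Apply Proposition \ref{P:main}.
\end{proof}

\begin{example}
For the half line soliton $u=-1_{y>0}\,2\kappa^2\mathrm{sech}^2\kappa x+v$ one has $f=(\lambda-\kappa\tanh\kappa x)/(\lambda-\kappa)$. For $b>0$,
\[
\alpha=\frac1{2\pi i}\log\frac{\lambda-\kappa}{\lambda+\kappa},\qquad0<\re\alpha<\frac12 .
\]
By Proposition \ref{P:main}, for no $\lambda\in\Omega$ is there a nonzero solution with $m$ bounded. So the usual boundary condition cannot be kept. On the other hand, a line soliton whose two halves are shifted against each other has $\alpha=0$.
\end{example}

\begin{example}
Theorem \ref{T:1} fails for $p_0=2$, even without rays (compare the non-scattering data of \cite{C26}). Let $u\in L^2\cap L^\infty$ equal $-2y/(|X|^2\log|X|)$ for large $|X|$, and take $\lambda=i/2$, so that $z=x+iy$. Put $t=\log|z|^2$ and
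\[
w=\log t-\frac{\bar z}z\int_1^te^{s-t}\frac{ds}s .
\]
Then $\partial_{\bar z}w=(1/\bar z-1/z)/t$, that is, $w_y-2\lambda w_x+u=0$ for large $|X|$. After cutting $w$ off in a large disc, $\Psi_0=e_\lambda e^w$ satisfies (H) with $V=O(|X|^{-2})$. Since $|e^w|\to\infty$, there is no nonzero solution with $m$ bounded.
\end{example}

\section{The forward problem II: continuous data of ray potentials}\label{S:3}

\begin{theorem}\label{T:2}
Let $u$ be a ray potential with $|v|\le C\jb X^{-2-\delta}$, $0<\delta<1$. Then $\Psi$ is continuous on $\RR^2\times\Omega$. There is a continuous function $s_c$ on $\Omega$ such that, for every $X$, in the sense of distributions,
\begin{equation}\label{E:dbar}
\partial_{\bar\lambda}\Psi(X,\lambda)=s_c(\lambda)\Psi(X,\bar\lambda).
\end{equation}
\end{theorem}

No explicit Green function is available here. We read off $s_c$ from the far field of $\Psi$, and carry the information inward by a maximum principle. Fix $\mathcal U$ and $\Psi_0$ as in Lemma \ref{L:approx}. All constants in this section are uniform on $\mathcal U$.

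\begin{lemma}\label{L:far}
The function $\Psi$ is continuous on $\RR^2\times\mathcal U$. There are $\epsilon>0$ and continuous functions $c_1,s_c$ on $\mathcal U$ such that
\begin{equation}\label{E:far}
\Psi=\Psi_0+c_1\frac{\Psi_0}z+s_c\frac{\overline{\Psi}_0}{\bar z}+O(|X|^{-1-\epsilon})|\Psi_0|,\qquad|X|\to\infty .
\end{equation}
\end{lemma}

\begin{proof}
Write $\Psi=|\Psi_0|(e^{i\theta}+\Lambda h)$, with the least $\Lambda\ge1$ for which $|h|+|h_\theta|\le1$. Then $(P+\mathcal V)h=-Ve^{i\theta}/\Lambda$ and $|Ph|\le C|V|$. In Steps 1 and 2 we use the coordinates $X=(\theta,y)$. This preserves \eqref{E:morrey} and the size of $\jb X$. Choose $q>2$ in Lemma \ref{L:fred} with $\epsilon=1-2/q\le\min\{\delta,1/4\}$, and let $q'$ be the conjugate exponent.

\step{1 (Decay)} Suppose $|h|+|h_\theta|\le C\jb X^{-t}$ for some $t\in[0,1]$, as is true for $t=0$. By \eqref{E:morrey}, both $V$ and $\omega^{1/q}\jb X^{-7/4}$ have norm at most $CR^{-1-\epsilon}$ in $L^q(|X|>R)$. Apply Lemma \ref{L:fred}(a) to $h$, and to $h$ cut off to $|X|>R/2$. This gives
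\[
\|Dh\|_{L^q(|X|>R)}\le C(1+R)^{-t-\epsilon}.
\]
Now $h=\Gamma_b*f$ with $f=Ph+(\rho^2-b^2)Dh$. By Lemma \ref{L:approx},
\[
|f|\le C\jb X^{-2-\delta}+\omega^{1/q'}k,\qquad\text{where }\ \|k\|_{L^q(|X|>R)}\le C(1+R)^{-t-\epsilon}.
\]
Since $1<q'<2$, \eqref{E:morrey} implies $\int|X-X'|^{-q'}\omega(X')dX'\le C$. H\"older's inequality and $|\Gamma_b|\le C/|X|$ now give, for $|X|,r\ge1$,
\begin{align}
\int_{|X'|>|X|/2}|\Gamma_b(X-X')f(X')|\,dX'&\le C|X|^{-t-\epsilon},\label{E:f1}\\
\int_{r\le\jb{X'}\le2r}|f|\,dX'&\le C(r^{-\delta}+r^{1/2-t}).\label{E:f2}
\end{align}
Summing \eqref{E:f2} over dyadic $r\le|X|$, we get $|h|\le C\jb X^{-\min\{1,t+\epsilon\}}$. By \eqref{E:int} the same bound holds for $h_\theta$. After finitely many repetitions we reach $t=1$.

\step{2 (Expansion)} Let $Z=\theta+2ib^2y=bz+O(\log|X|)$. For $|X'|\le|X|/2$, \eqref{E:g0far} gives
\[
\Gamma_b(X-X')=\frac1\pi\re\frac{ie^{i(\theta-\theta')}}Z+O(\jb{X'}|X|^{-2}).
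\]
Together with \eqref{E:f1} and \eqref{E:f2} for $t=1$, this shows
\[
h=d_1e^{i\theta}/z+d_2e^{-i\theta}/\bar z+O(|X|^{-1-\epsilon}),\qquad|d_1|+|d_2|\le C .
\]

\step{3 (Uniformity)} Suppose $\Lambda\to\infty$ along a convergent sequence in $\mathcal U$. By \eqref{E:int}, $\sup|h|$ stays bounded below, while $|h|\le C\jb X^{-1}$. By interior estimates a subsequence of the functions $|\Psi_0|h$ converges locally uniformly. The limit is a nonzero solution which is $o(|\Psi_0|)$, contrary to Proposition \ref{P:main}. So $\Lambda$ is bounded, and \eqref{E:far} holds with bounded $c_1,s_c$.

By the same compactness, for $\lambda_n\to\lambda$ the triples $(\Psi,c_1,s_c)$ have convergent subsequences, and each limit satisfies \eqref{E:far} at $\lambda$. The solution is unique. So are the coefficients in \eqref{E:far}, because $\overline\Psi_0/\Psi_0=e^{-2i\theta}$ oscillates. Continuity follows.
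\end{proof}

\begin{lemma}\label{L:max}
Let $\|X\|=\max\{|\theta|,|y|\}$. For large $n$, every solution $\psi$ on $\RR^2$ satisfies
\[
\sup_{\|X\|\le(n-2)\pi}|\psi/\Psi|\le C\sup_{|\|X\|-n\pi|\le2\pi}|\psi/\Psi_0| .
\]
\end{lemma}

\begin{proof}
Take $\psi$ real, and call the right supremum $\mathsf m$. Given $X_0$ in the inner square, $\im(\overline\Psi\Psi_x)\ne0$ allows us to choose $c$ such that $\re(c\Psi)-\psi$ has a multiple zero at $X_0$. If $|c|>C\mathsf m$ with $C$ large, \eqref{E:int} shows that $(\re(c\Psi)-\psi)/|c|$ satisfies the hypotheses of Lemma \ref{L:sturm}, with $\theta_0=\arg c\in[-\pi,\pi]$. This is impossible. Hence $|\psi(X_0)|\le|c\Psi(X_0)|\le C\mathsf m|\Psi(X_0)|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:2}]
For a continuous function $U$ of $\lambda$ put
\[
\mathcal A_rU(\lambda)=\frac1{2\pi ir^2}\oint_{|\zeta-\lambda|=r}U(\zeta)\,d\zeta .
\]
Then $\mathcal A_rU\to\partial_{\bar\lambda}U$ in distributions as $r\to0$. If $U$ is holomorphic, $\mathcal A_rU=0$ and $\mathcal A_r\overline U=\overline{U'}$.

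Let $|X|$ be comparable to $1/r$. By Lemma \ref{L:approx}(b), $|\Psi_0(X,\zeta)|\le C|\Psi_0(X,\lambda)|$ on the circle. Apply $\mathcal A_r$ to \eqref{E:far}. Freezing $c_1$ and $s_c$ at $\lambda$ and dropping the remainder costs $r^{-1}o(|X|^{-1})|\Psi_0|$. Hence
\[
\mathcal A_r\Psi=s_c\,\overline{\partial_\lambda(\Psi_0/z)}+o(1)|\Psi_0|=s_c\overline\Psi+o(1)|\Psi_0| .
\]
As a function of $X$, $\mathcal A_r\Psi-s_c\overline\Psi$ is a solution on $\RR^2$. By Lemma \ref{L:max} with $n=\lfloor1/r\rfloor$, it tends to zero at every fixed $X$, locally uniformly in $\lambda$. Since $\overline{\Psi(X,\lambda)}=\Psi(X,\bar\lambda)$, this is \eqref{E:dbar}.
\end{proof}

\section{The forward problem III: perturbed multi line solitons}\label{S:4}

Let $\kappa_1<\dots<\kappa_M$. Let $A$ be a real $N\times M$ matrix of rank $N$ whose maximal minors $\Delta_J$ are nonnegative. Its row space $\mathcal D_0$ is a point of the totally nonnegative Grassmannian $\Gr(N,M)_{\ge0}$. For an index set $J$ put
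\[
E_J=\prod_{i<j\in J}(\kappa_j-\kappa_i)\prod_{j\in J}e_{\kappa_j},\qquad\pi_J(\lambda)=\prod_{j\in J}(\lambda-\kappa_j).
\]
The soliton and its Sato eigenfunctions are \cite{K17}, \cite{BPP14}
\begin{equation}\label{E:sato}
\begin{gathered}
\tau=\sum_J\Delta_JE_J,\qquad u_s=-2\partial_x^2\log\tau,\\
\varphi=\frac{e_\lambda}\tau\sum_J\Delta_JE_J\pi_J(\lambda),\qquad
\varphi^*=\frac1{e_\lambda\tau}\sum_J\frac{\Delta_JE_J}{\pi_J(\lambda)}.
\end{gathered}
\end{equation}
Write $\varphi_j=\varphi(\cdot,\kappa_j)$, $\varphi_j^*=\res_{\kappa_j}\varphi^*$ and $\Pi_j=\varphi_j(X)\varphi_j^*(X')$. We use the known identities (see \cite[\S2]{Wu21})
\begin{equation}\label{E:ids}
(\partial_y-\partial_x^2+u_s)\varphi=0,\qquad\sum_jw_j\varphi_j=0\ \ (w\in\mathcal D_0),\qquad\sum_j\Pi_j=0 .
\end{equation}
We assume that $\mathcal D_0$ contains no coordinate vector. This excludes no soliton: otherwise some $e_{\kappa_j}$ factors out of $\tau$, and $u_s$ comes from $\Gr(N-1,M-1)_{\ge0}$. The vacuum $N=0$ is allowed. Throughout this section
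\begin{equation}\label{E:class}
u=u_s+v,\qquad v\in L^1\cap L^\infty\ \text{ real}.
\end{equation}

\begin{lemma}\label{L:solray}
The function \eqref{E:class} is a ray potential with $\alpha\equiv0$.
\end{lemma}

\begin{proof}
The function $\tau$ is a positive sum of exponentials of linear forms. In a cone about any direction, the terms which are not maximal in that direction are relatively exponentially small. If the $e_{\kappa_j}$ have distinct growth rates in the direction, the maximal $J$ is unique, by the exchange property of bases. Then $u_s$ decays exponentially in the cone.

The remaining directions are finitely many and not horizontal. In each of them the maximal terms add up to an exponential times a function of one variable $\xi_j$. They give an exponentially decaying profile $q_j$. Along this ray $\varphi/e_\lambda$ converges to a multiple of $f_j$, whose limits are $\pi_J(\lambda)$ for the two adjacent maximal sets $J$. So $\prod_je^{\sigma_j\ell_j}$ telescopes to $1$, and $\alpha$ is an integer. It is continuous, and it tends to $0$ as $|b|\to\infty$ because $f_j\to1$ uniformly. Hence $\alpha=0$.
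\end{proof}

\subsection{The Green function}

Put $Y=y-y'$ and
\[
\Pi(k)=\varphi(X,k)\varphi^*(X',k)=e_k(X-X')\Big(1+\sum_j\frac{r_j(X,X')}{k-\kappa_j}\Big).
\]
The $r_j$ are real and bounded by \eqref{E:sato}. Fix a real $\kappa_*>\kappa_M$. For $b\ge0$, the Green function of \cite{BPP12}, \cite{BPP14} can be written
\begin{equation}\label{E:G}
G_\lambda(X,X')=1_{Y>0}H-\frac1\pi\im\int_{\kappa_*}^\lambda\Pi\,dk,\qquad
H=\frac1{2\pi i}\int_{\kappa_*+i\RR}\Pi\,dk,
\end{equation}
with the path from $\kappa_*$ to $\lambda$ in the upper half plane. As $Y\downarrow0$, $H$ tends to $\delta(x-x')+1_{x>x'}\sum\Pi_j=\delta(x-x')$. So $G_\lambda$ is a real fundamental solution for the potential $u_s$. Set $g_\lambda=G_\lambda/|e_\lambda(X-X')|$.

Let $\Sigma$ be the compact space obtained from the closed upper half plane by adding the point $\infty$ and replacing each $\kappa_j$ by the arc $\kappa_j+0e^{i\beta}$, $0\le\beta\le\pi$. For totally positive $A$, the bound in the next lemma goes back to \cite{BPP12}, \cite{Wu18}, \cite{Wu21}. The use of Pl\"ucker relations follows Boiti, Pempinelli and Pogrebkov.

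\begin{lemma}\label{L:green}
For $Y\ne0$, $g_\lambda(X,X')$ is continuous in $\lambda\in\Sigma$, with $g_\infty=0$ and
\begin{equation}\label{E:Gj}
G_{\kappa_j+0e^{i\beta}}=1_{Y>0}H-\sum_{l>j}\Pi_l-\frac\beta\pi\Pi_j .
\end{equation}
With $\mathsf x=x-x'+2aY$, one has $|g_\lambda-g_b^0(\mathsf x,Y)|\le C$ uniformly in all variables. If $b>0$ and $a\notin\{\kappa_j\}$, then $g_\lambda\to0$ as $|X-X'|\to\infty$.
\end{lemma}

\begin{proof}
Continuity at finite points and \eqref{E:Gj} follow from \eqref{E:G}. So we may assume $a\notin\{\kappa_j\}$. Moving the contours to $\re k=a$ gives
\begin{equation}\label{E:split}
g_\lambda=g_b^0(\mathsf x,Y)+\sum_j\frac{r_j}{2\pi}\int_\RR\frac{\mathsf w_b(t,Y)e^{it\mathsf x}}{a-\kappa_j+it}\,dt-\frac{1_{Y<0}}{|e_\lambda(X-X')|}\sum_{\kappa_l>a}\Pi_l .
\end{equation}

\step{1 (The integrals)} For real $d\neq0$,
\[
\int_{-T}^T\frac{e^{it\mathsf x}}{d+it}\,dt=2\int_0^T\frac{d\cos t\mathsf x}{d^2+t^2}\,dt+2\int_0^T\frac{t^2}{d^2+t^2}\,\frac{\sin t\mathsf x}t\,dt .
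\]
This is bounded by an absolute constant, by the second mean value theorem. As $\mathsf w_b$ is even, integration by parts bounds each integral in \eqref{E:split} by a constant times the total variation of $\mathsf w_b$.

\step{2 (The residues)} Expanding \eqref{E:sato} gives
\[
\Pi_l=\sum_{|I|=N+1,\ |I'|=N-1}c^l_{II'}\frac{E_I(X)E_{I'}(X')}{\tau(X)\tau(X')} .
\]
Here $c^l_{II'}=0$ unless $l\in I\setminus I'$, in which case
\[
c^l_{II'}=(-1)^{\#\{i\in I:\,i>l\}+\#\{i\in I':\,i>l\}}\Delta_{I\setminus l}\Delta_{I'\cup l}.
\]
If $c^l_{II'}\ne0$, both minors occur in $\tau$, so the quotient is at most $Ce_{\kappa_l}(X-X')$. The Pl\"ucker relations say $\sum_lc^l_{II'}=0$. So if $\sum_{\kappa_l>a}c^l_{II'}\ne0$, this bound is available for some $\kappa_l>a$ and also for some $\kappa_l<a$. Now
\[
e_{\kappa_l}(X-X')/|e_\lambda(X-X')|=\exp\big((\kappa_l-a)\mathsf x+((\kappa_l-a)^2+b^2)Y\big).
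\]
Choosing $l$ according to the sign of $\mathsf x$, we bound the last term of \eqref{E:split} by $C\exp(-\min_l|\kappa_l-a|\,|\mathsf x|-b^2|Y|)$.

\step{3 (Limits)} For fixed $\lambda$ with $b>0$, the function $\mathsf w_b/(a-\kappa_j+it)$ has bounded variation and $L^1$ norm $O(1/|Y|)$. With \eqref{E:g0} and Step 2, this gives the decay in $X-X'$.

If $|a|\to\infty$, then $|\mathsf x|\to\infty$ and all three terms of \eqref{E:split} tend to zero. If $b\to\infty$, the first and the last term tend to zero. In the integrals, $|t|\ge b/2$ contributes $O(\|\mathsf w_b\|_1/b)$, and $|t|<b/2$ contributes $O(e^{-3b^2|Y|/4})$ by Step 1. So $g_\infty=0$.
\end{proof}

Let $\varpi=|v|+e^{-|X|}$ and $\mathcal H=L^2(\varpi\,dX)$. By Lemma \ref{L:green} and \eqref{E:g0}, $|g_\lambda|\le C\epsilon^{-1/2}$ for $|Y|>\epsilon$ when $\epsilon$ is small. The strip $|Y|\le\epsilon$ contributes $o(1)$ to $\|g_\lambda(X,\cdot)\|_{\mathcal H}$, uniformly as $\epsilon\to0$. Thus
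\begin{equation}\label{E:ui}
\text{the functions $|g_\lambda(X,\cdot)|^2$ and $|g_\lambda(\cdot,X')|^2$ are uniformly integrable for $\varpi\,dX$.}
\end{equation}
By Vitali's theorem, their pointwise limits are limits in $\mathcal H$. Let $K_\lambda$ be the integral operator with kernel $g_\lambda$. For $|w|\le C\varpi$, it follows that $K_\lambda w$ maps $\mathcal H$ to bounded continuous functions. It is a Hilbert-Schmidt operator on $\mathcal H$, depending continuously on $\lambda\in\Sigma$. Also $K_\lambda v_n\to K_\lambda v$ uniformly on $\Sigma$, where $v_n=1_{|X|<n}v$.

\subsection{Absence of exceptional points}

\begin{theorem}\label{T:3}
Under \eqref{E:class}, $I+K_\lambda v$ is invertible on $\mathcal H$ for every $\lambda\in\Sigma$. For $\lambda\ne\infty$ the equation
\begin{equation}\label{E:IE}
\Psi(X,\lambda)+\int G_\lambda(X,X')v(X')\Psi(X',\lambda)\,dX'=\varphi(X,\lambda)
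\end{equation}
has a unique solution with $m=\Psi/e_\lambda$ bounded in $X$. It is continuous in $\lambda$, and
\begin{equation}\label{E:mbound}
|m(X,\lambda)|\le C(1+|\lambda|)^N,\qquad\lim_{\lambda\to\infty}\lambda^{-N}m(X,\lambda)=1\quad\text{for each }X .
\end{equation}
If $b>0$ and $a\notin\{\kappa_j\}$, then $m-\varphi/e_\lambda\to0$ as $|X|\to\infty$.
\end{theorem}

\begin{proof}
We work in the real space $\mathcal H$, with real $w$ satisfying $|w|\le C\varpi$. An invertible operator $I+K_\lambda w$ has a Leray-Schauder index $\pm1$. This index is multiplicative and locally constant. For finite rank perturbations of $I$ it is the sign of the determinant.

\step{1 (Generic $\lambda$)} Let $\lambda\in\Omega$, $a\notin\{\kappa_j\}$, and $h+K_\lambda wh=0$. Then $|e_\lambda|h$ is a solution for the potential $u_s+w$. By Lemma \ref{L:green} and \eqref{E:ui}, $h\to0$ at infinity. So $h=0$ by Lemma \ref{L:solray} and Proposition \ref{P:main}. Deforming $w$ to $0$, we see that the index is $+1$. Such $\lambda$ are dense in $\Sigma$. Hence \emph{every} invertible operator $I+K_\lambda w$, $\lambda\in\Sigma$, has index $+1$.

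\step{2 (All $\lambda$)} Suppose $F=I+K_\lambda v$ has a kernel with basis $h_1,\dots,h_n$, $n\ge1$. Let $l_1,\dots,l_n$ be a basis of the functionals which annihilate its range. The functions $h_i^*(X')=l_i(g_\lambda(\cdot,X'))$ are continuous. They are linearly independent, because $l_i(h)=-\int h_i^*vh$. So $\det(h_i^*(X_k))\ne0$ for $(X_1,\dots,X_n)$ in some product of discs. By (A1), no nontrivial combination of the $h_j$ vanishes on a disc. So we can choose the $X_k$ successively in these discs such that also $\det(h_j(X_k))\ne0$.

Let $w_k\in C_c$ be close to the unit mass at $X_k$, and $w^\pm=\pm w_1+w_2+\dots+w_n$. The matrices
\[
d^\pm=\big(l_i(K_\lambda w^\pm h_j)\big)=\Big(\int h_i^*w^\pm h_j\Big)
\]
have nonzero determinants of opposite signs. Split the domain along $\ker F$ and the target along the range of $F$. Then
\[
I+K_\lambda(v+\epsilon w^\pm)=\begin{pmatrix}\epsilon d^\pm&O(\epsilon)\\O(\epsilon)&F_1+O(\epsilon)\end{pmatrix}
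\]
with $F_1$ invertible. For small $\epsilon>0$, the three $O(\epsilon)$ terms can be deformed to zero through invertible operators. So these two operators are invertible and have opposite indices. This contradicts Step 1.

\step{3 (Bounds)} Since $\Sigma$ is compact, the inverses are continuous and uniformly bounded. Put $\Psi=|e_\lambda|(I+K_\lambda v)^{-1}(\varphi/|e_\lambda|)$. Then
\begin{equation}\label{E:diff}
|m-\varphi/e_\lambda|\le C(1+|\lambda|)^N\|g_\lambda(X,\cdot)\|_{\mathcal H},
\end{equation}
and the remaining claims follow from Lemma \ref{L:green} and \eqref{E:ui}.
\end{proof}

\subsection{Continuous and discrete scattering data}

Extend $\Psi$ by $\Psi(X,\bar\lambda)=\overline{\Psi(X,\lambda)}$. It is real for real $\lambda$, so it is continuous on $\CC\setminus\{\kappa_j\}$. Put $\Psi_j=\Psi(\cdot,\kappa_j+0)$ and
\begin{equation}\label{E:data}
\begin{gathered}
s_c(\lambda)=-\frac{\sgn b}{2\pi i}\int\varphi^*(X,\bar\lambda)\,v\,\Psi(X,\lambda)\,dX,\qquad
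\gamma_j=-\frac1\pi\int\varphi_j^*v\Psi_j\,dX,\\
\mathcal D=\Big\{w\in\RR^M:\ \sum_jw_j\Psi_j\equiv0\Big\}.
\end{gathered}
\end{equation}
The relations in $\mathcal D$ are the $\mathcal D$-symmetry of \cite{BPP14}, \cite{Wu21}.

\begin{theorem}\label{T:4}
Assume \eqref{E:class}.
\begin{itemize}
\item[(a)] Equation \eqref{E:dbar} holds on $\CC\setminus\{\kappa_j\}$, and $|s_c|\le C(1+\sum_j|\lambda-\kappa_j|^{-1})$.
\item[(b)] One has $1+\pi\gamma_j>0$ and $\prod_j(1+\pi\gamma_j)=1$. For $\lambda=\kappa_j+re^{i\beta}$ and $r\downarrow0$,
\begin{equation}\label{E:lim}
\Psi\to\frac{\Psi_j}{1+\gamma_j|\beta|},\qquad
(\bar\lambda-\kappa_j)s_c\to\frac{\sgn\beta}{2i}\,\frac{\gamma_j}{1+\gamma_j|\beta|}.
\end{equation}
The first limit is uniform in $|\beta|\le\pi$, and the second holds for $0<|\beta|<\pi$.
\item[(c)] $\mathcal D\in\Gr(N,M)_{\ge0}$. If $v$ has compact support, $\mathcal D$ and $\mathcal D_0$ have the same set of nonzero minors.
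\end{itemize}
\end{theorem}

For (c) we quote the following from \cite{Po06} and \cite[\S5]{KLS13}. Consider the complex $N$-planes whose columns have the same rank as those of $A$ on every cyclic interval of $\{1,\dots,M\}$. They form a smooth irreducible variety $\mathcal P$, defined over $\RR$. The set $\mathcal P\cap\Gr(N,M)_{\ge0}$ is the \emph{positroid cell} of $\mathcal D_0$, which consists of the nonnegative planes with the same nonzero minors. It is homeomorphic to an open ball of dimension $\dim_\CC\mathcal P$. The cell is closed in $\mathcal P(\RR)$, and it is open there by invariance of domain. So it is a connected component of $\mathcal P(\RR)$.

\begin{proof}
\step{1 (Proof of (a))} The bound follows from \eqref{E:mbound}. Suppose $v$ has compact support and $b>0$. On the support, $G_\lambda-1_{Y>0}H$ is smooth, and $\partial_{\bar\lambda}G_\lambda=\Pi(\bar\lambda)/2\pi i$ by \eqref{E:G}. Differentiating \eqref{E:IE} gives
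\[
(I+G_\lambda v)\,\partial_{\bar\lambda}\Psi=s_c(\lambda)\varphi(\cdot,\bar\lambda).
\]
Since $G_\lambda$ is real, \eqref{E:dbar} follows. For general $v$, the eigenfunctions and the data of $v_n$ converge locally uniformly in $\lambda$, so \eqref{E:dbar} passes to the limit. It holds across the real axis because $\Psi$ is continuous there.

\step{2 (Dimension of $\mathcal D$)} Let $x\to-\infty$ with $y$ fixed. By \eqref{E:G} and \eqref{E:Gj}, $g_{\kappa_j+0}(X,X')\to0$. By \eqref{E:ui} and \eqref{E:diff}, $\Psi_j/e_{\kappa_j}\to\pi_{J_-}(\kappa_j)$, where $J_-$ is the maximal index set in this direction. So the $M-N$ functions $\Psi_j$, $j\notin J_-$, are independent, and $\dim\mathcal D\le N$. For $v=0$ this shows that $\mathcal D_0$ is the full space of relations among the $\varphi_j$. In particular $\varphi_j\not\equiv0$, and so $\Psi_j\not\equiv0$.

\step{3 (Limits at $\kappa_j$)} By \eqref{E:Gj},
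\[
(I+G_{\kappa_j+0e^{i\beta}}v)\Psi_j=(1+\gamma_j\beta)\varphi_j .
\]
By Theorem \ref{T:3}, $1+\gamma_j\beta\ne0$ for $0\le\beta\le\pi$. This gives $1+\pi\gamma_j>0$ and the first limit in \eqref{E:lim}. The second follows from \eqref{E:data} by dominated convergence.

\step{4 (A triangular factorization)} Let $v$ have compact support. Put $\Theta_j=(I+G_{\kappa_*}v)^{-1}\varphi_j$ and $\mathsf C_{lj}=\int\varphi_l^*v\Theta_j$. The relations among the $\Theta_j$ form $\mathcal D_0$, so $\mathsf C\mathcal D_0=0$. By the last identity in \eqref{E:ids}, the vector $(\varphi_l^*(X'))_l$ lies in $\mathcal D_0$. So the range of $\mathsf C$ lies in $\mathcal D_0$, and $\mathsf C^2=0$.

By \eqref{E:Gj}, $\Psi_j=\sum_l\Theta_lU_{lj}$, where $U$ is lower triangular, $U_{jj}=1$, and $U_{lj}=\int\varphi_l^*v\Psi_j$ for $l>j$. Thus $\mathcal D=U^{-1}\mathcal D_0$. Since $(\mathsf CU)_{lj}=\int\varphi_l^*v\Psi_j$ for all $l,j$, the matrix
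\[
B=(I-\mathsf C)U
\]
is upper triangular, with diagonal $1+\pi\gamma_j$. Taking determinants gives $\prod(1+\pi\gamma_j)=1$.

The two properties of $\mathsf C$ give $U=B$ on $\mathcal D$ and $U^T=B^T$ on $\mathcal D_0^\perp$. Hence the isomorphisms
\[
U:\mathcal D\to\mathcal D_0,\qquad U^T:\mathcal D_0^\perp\to\mathcal D^\perp
\]
preserve the positions of both the first and the last nonzero entry of a vector. So for every interval $I$, the dimensions of $\mathcal D\cap\RR^I$ and $\mathcal D^\perp\cap\RR^I$ are the same as for $\mathcal D_0$. The columns in $I$ have rank $|I|-\dim(\mathcal D^\perp\cap\RR^I)$, and those outside $I$ have rank $N-\dim(\mathcal D\cap\RR^I)$. Therefore $\mathcal D\in\mathcal P(\RR)$.

Replacing $v$ by $tv$, $0\le t\le1$, joins $\mathcal D_0$ to $\mathcal D$ inside $\mathcal P(\RR)$. The path is continuous by Theorem \ref{T:3}. So $\mathcal D$ lies in the positroid cell of $\mathcal D_0$.

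\step{5 (General $v$)} The product formula passes to the limit $v_n\to v$. A subsequence of the planes $\mathcal D(v_n)$ converges in the compact set $\Gr(N,M)_{\ge0}$. The limit is contained in $\mathcal D$, and equals it by Step 2.
\end{proof}

\subsection{The Cauchy integral equation and its unique solvability}

As in \cite{Wu18}, \cite{Wu21}, we regularize $m$ by auxiliary poles. Fix distinct real numbers $\iota_1,\dots,\iota_N>\kappa_M$, and put $Q(\lambda)=\prod_n(\lambda-\iota_n)$ and $\mathfrak m=m/Q$.

\begin{definition}
The {\bf scattering data} of $u$ are $(\kappa_1,\dots,\kappa_M,\mathcal D,s_c)$. They determine the $\gamma_j$ by \eqref{E:lim}. For fixed $X$, the {\bf eigenfunction space} $W_X$ consists of the functions $\mathfrak n(\lambda)$ which tend to $1$ at infinity and for which $\Phi=e_\lambda(X)Q\mathfrak n$ satisfies:
\begin{itemize}
\item[(i)] $\Phi$ is continuous on $\CC\setminus\{\kappa_j\}$, and $\Phi(\bar\lambda)=\overline{\Phi(\lambda)}$;
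\item[(ii)] $\Phi(\kappa_j+re^{i\beta})\to\Phi_j/(1+\gamma_j|\beta|)$ as $r\downarrow0$, uniformly in $|\beta|\le\pi$, for some numbers $\Phi_j$;
\item[(iii)] $(\Phi_1,\dots,\Phi_M)\perp\mathcal D$.
\end{itemize}
Finally, with the limit understood locally uniformly in $\lambda$, set
\[
T\mathfrak n(\zeta)=\frac{Q(\bar\zeta)e_{\bar\zeta}(X)}{Q(\zeta)e_\zeta(X)}s_c(\zeta)\mathfrak n(\bar\zeta),\qquad
\mathcal Cf(\lambda)=-\frac1{2\pi i}\lim_{R\to\infty}\iint_{|\zeta|<R}\frac{f(\zeta)}{\zeta-\lambda}\,d\bar\zeta\wedge d\zeta .
\]
\end{definition}

\begin{theorem}\label{T:5}
Assume \eqref{E:class}. For every $X$, the function $\mathfrak m(X,\cdot)$ belongs to $W_X$ and satisfies
\begin{equation}\label{E:CIE}
\mathfrak m=1+\sum_{n=1}^N\frac{\res_{\iota_n}\mathfrak m}{\lambda-\iota_n}+\mathcal CT\mathfrak m,\qquad\lambda\notin\{\kappa_j,\iota_n\},
\end{equation}
where $\res_{\iota_n}\mathfrak m=\lim_{\lambda\to\iota_n}(\lambda-\iota_n)\mathfrak m$. It is the only solution of \eqref{E:CIE} in $W_X$. Two potentials of the form \eqref{E:class} with the same scattering data are equal, even if they are built from different matrices $A$.
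\end{theorem}

\begin{proof}
\step{1 (The equation)} Theorems \ref{T:3} and \ref{T:4} give $\mathfrak m\in W_X$, and $\partial_{\bar\lambda}\mathfrak m=T\mathfrak m$ away from the $\kappa_j$ and $\iota_n$. Near these points $T\mathfrak m$ is $O(\mathrm{dist}^{-1})$, hence integrable. Apply the Cauchy-Pompeiu formula on $|\zeta|<R$ with small discs about them removed. In the limit the circles about $\kappa_j$ contribute nothing, and those about $\iota_n$ give the pole terms. The outer circle gives $1+o(1)$ by \eqref{E:mbound}. This proves both the convergence of $\mathcal CT\mathfrak m$ and \eqref{E:CIE}.

\step{2 (Two classical facts)} First, let $\Phi\not\equiv0$ be continuous on a domain, and $\partial_{\bar\lambda}\Phi=s_c\overline\Phi$ with $s_c$ locally bounded. By the similarity principle \cite{V62}, its zeros are isolated and have positive winding numbers.

Second, a real vector $\eta\perp\mathcal D$ without zero entries has at least $N$ sign changes. This is due to Gantmacher and Krein \cite{GK02}, and we recall the reason. Totally positive planes are dense in $\Gr(N,M)_{\ge0}$ \cite{Po06}, so we may suppose that $\mathcal D$ is the row space of a matrix with columns $A_j'$ and positive maximal minors. With fewer sign changes, the indices split into $N$ consecutive blocks on which $\eta$ has constant sign. The $N$ block sums $\sum|\eta_j|A_j'$ are then linearly dependent. But their determinant is a positive combination of minors.

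\step{3 (Location of zeros)} Let $\mathfrak n\in W_X$ solve \eqref{E:CIE}, and let $\Phi=e_\lambda Q\mathfrak n$. Then $\partial_{\bar\lambda}\Phi=s_c\overline\Phi$ on $\CC\setminus\{\kappa_j\}$, the points $\iota_n$ being removable by continuity. On large circles $\Phi$ has winding number $N$. We claim that $\Phi$ has no zero outside $[\kappa_1,\kappa_M]$.

By (A1) there is a point $X'$ at which all $\Psi_j$ are nonzero. Fix a large circle. For small real $\epsilon\ne0$, the function $\Phi+\epsilon\Psi(X',\cdot)$ satisfies the same $\overline\partial$-equation and (i)--(iii). It has winding number $N$ on the circle, and its values at all $\kappa_j+0$ are nonzero. As $1+\gamma_j|\beta|>0$, it has no zeros near $\kappa_j$, does not wind around $\kappa_j$, and has the same sign on both sides of $\kappa_j$. By Step 2 it has at least $N$ real zeros in $(\kappa_1,\kappa_M)$, and therefore no other zero inside the circle. A zero of $\Phi$ outside $[\kappa_1,\kappa_M]$ would persist for small $\epsilon$. This proves the claim.

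\step{4 (Uniqueness)} For every real $t$, the function $\mathfrak m+t(\mathfrak n-\mathfrak m)$ lies in $W_X$ and solves \eqref{E:CIE}. By Step 3, the real number $\Psi+t(\Phi-\Psi)$ is nonzero for all $t$ and all real $\lambda>\kappa_M$. This forces $\Phi=\Psi$ on $(\kappa_M,\infty)$. By Step 2, $\Phi=\Psi$ everywhere.

Finally, two potentials $u,u'$ with the same data have the same $W_X$ and $T$, hence the same $\Psi$. Then $(u-u')\Psi=0$. By Step 3, $\Psi$ has no zeros when $\lambda$ is not real. So $u=u'$.
\end{proof}

\begin{example}
Take $N=1$, $\kappa_2=-\kappa_1=\kappa$, $A=(1,1)$ and $\iota_1=2\kappa$. Then $u_s=-2\kappa^2\mathrm{sech}^2\kappa x$ and $\varphi=e_\lambda(\lambda-\kappa\tanh\kappa x)$. By Steps 4 and 5 in the proof of Theorem \ref{T:4}, $\mathcal D$ is spanned by $(1,(1+\pi\gamma_2)^{-1})$. So condition (iii) reads
\[
\Psi(X,-\kappa+0)+\Psi(X,\kappa-0)=0 .
\]
After rotating the spectral parameter, \eqref{E:CIE} is the Cauchy integral equation of \cite{Wu18}. It now holds, and determines the eigenfunction, for every real $v\in L^1\cap L^\infty$ in place of \eqref{E:Wu}.
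\end{example}

\begin{thebibliography}{99}
\bibitem{ABF83} M. J. Ablowitz, D. Bar Yaacov, A. S. Fokas, On the inverse scattering transform for the Kadomtsev-Petviashvili equation, Stud. Appl. Math. 69 (1983).
\bibitem{A88} S. Angenent, The zero set of a solution of a parabolic equation, J. Reine Angew. Math. 390 (1988), 79--96.
\bibitem{BPP12} M. Boiti, F. Pempinelli, A. K. Pogrebkov, Green's function of heat operator with pure soliton potential, arXiv:1201.0152.
\bibitem{BPP14} M. Boiti, F. Pempinelli, A. K. Pogrebkov, IST of KPII equation for perturbed multisoliton solutions, arXiv:1212.6793.
\bibitem{BPPP01} M. Boiti, F. Pempinelli, A. K. Pogrebkov, B. Prinari, Towards an inverse scattering theory for non decaying potentials of the heat equation, arXiv:nlin/0101030.
\bibitem{BPPP02} M. Boiti, F. Pempinelli, A. K. Pogrebkov, B. Prinari, Inverse scattering theory for the perturbed 1-soliton potential of the heat equation, arXiv:nlin/0106031.
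\bibitem{Bj57} B. V. Bojarski, Generalized solutions of a system of differential equations of first order and of elliptic type with discontinuous coefficients, Mat. Sb. 43 (1957).
\bibitem{Bo93} J. Bourgain, On the Cauchy problem for the Kadomtsev-Petviashvili equation, Geom. Funct. Anal. 3 (1993).
\bibitem{C26} X. Chen, Scattering for the KP-II equation, arXiv:2610.13753.
\bibitem{GK02} F. R. Gantmacher, M. G. Krein, Oscillation Matrices and Kernels and Small Vibrations of Mechanical Systems, AMS Chelsea, 2002.
\bibitem{G97} P. G. Grinevich, Nonsingularity of the direct scattering transform for the KP II equation with a real exponentially decaying-at-infinity potential, Lett. Math. Phys. 40 (1997).
\bibitem{KLS13} A. Knutson, T. Lam, D. Speyer, Positroid varieties: juggling and geometry, Compos. Math. 149 (2013).
\bibitem{K17} Y. Kodama, KP Solitons and the Grassmannians, Springer, 2017.
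\bibitem{M15} T. Mizumachi, Stability of line solitons for the KP-II equation in $\RR^2$, Mem. Amer. Math. Soc. 238 (2015).
\bibitem{MST11} L. Molinet, J.-C. Saut, N. Tzvetkov, Global well-posedness for the KP-II equation on the background of a non-localized solution, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 28 (2011).
\bibitem{Po06} A. Postnikov, Total positivity, Grassmannians, and networks, arXiv:math/0609764.
\bibitem{Pr00} B. Prinari, On some nondecaying potentials and related Jost solutions for the heat conduction equation, arXiv:nlin/0004017.
\bibitem{V62} I. N. Vekua, Generalized Analytic Functions, Pergamon, 1962.
\bibitem{VA04} J. Villarroel, M. J. Ablowitz, On the initial value problem for the KPII equation with data that do not decay along a line, Nonlinearity 17 (2004).
\bibitem{W87} M. V. Wickerhauser, Inverse scattering for the heat operator and evolutions in $2+1$ variables, Comm. Math. Phys. 108 (1987).
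\bibitem{Wu18} D. Wu, The direct problem for the perturbed Kadomtsev-Petviashvili II one line solitons, arXiv:1807.01420.
\bibitem{Wu21} D. Wu, The direct scattering problem for perturbed Kadomtsev-Petviashvili multi line solitons, arXiv:2104.05210.
\bibitem{Wu24} D. Wu, The inverse scattering theory of Kadomtsev Petviashvili II equations, arXiv:2408.07868.
\end{thebibliography}

\end{document}
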